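# Barriers that do not break a one-dimensional dimer: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatially odd wave of one-dimensional bosonic dimers is known to scatter off a single δ barrier without releasing unbound atoms. We find all exponentially decaying barriers, of any sign and shape, that admit such a dark wave. Absence of monomers at just one energy above the dissociation threshold forces the wavefunction into a Bethe form. The barrier must then be piecewise constant, with a δ function at every step, and it obeys an explicit construction rule. In particular, *Gaussian, rectangular and double-δ barriers dissociate every incident wave at every energy above threshold*. The rule also yields new dark barriers of finite width, some without reflection symmetry and some whose dark wave is even. The single δ function is the only barrier that is dark throughout an interval of energies.

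---

Bethe Ansatz integrable gases conserve their chemical composition [1,2]. Polo Gomez, Minguzzi and Olshanii [3] found a trace of this law in a non-integrable system, a dimer hitting a δ barrier. Its odd states are shared with Gaudin's $C_2$ model, so they produce no monomers. A Bethe-solvable odd sector had appeared earlier on a lattice [4]. The mechanism was later developed into the Asymmetric Bethe Ansatz [5] and applied on a ring [6]. Recent studies of dimer scattering treat unequal masses at a hard wall [7] and a species-selective δ barrier below threshold [8]. All of these concern point scatterers or walls. Their reflection arguments give sufficient conditions for a dimer to survive, and do not decide which other barriers allow it.

Below we give a condition that is both necessary and sufficient. We assume no symmetry, weak coupling or Ansatz. We show that *a barrier has a non-dissociating wave at a given energy if and only if it is a staircase with δ functions placed at nodes of the pair wavefunction, according to Eqs. (16)–(19)*. The result of [3] is the case of one δ function.

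Two ideas in the proof are borrowed. The boundary identities and the auxiliary spectral function follow the unified transform of Fokas [9]. Analytic continuation from propagating to evanescent waves is used in Rellich-type uniqueness theorems [10], there for square-integrable solutions and for waveguides meeting at wider angles than ours. The negative part of our result is similar in spirit to the theorem that corners always scatter [11].

*Model.* We set $\hbar^2/2m=1$ and write $\kappa=1/a$, where $a>0$ is the scattering length. The Hamiltonian is

$$H=h_1+h_2-4\kappa\,\delta(x_1-x_2),\qquad h=-\frac{d^2}{dx^2}+V(x). \tag{1}$$

The barrier $V\neq0$ is a real measure, for example a function plus δ functions. We assume that $\int e^{2\eta|x|}\,|V|(dx)<\infty$ for some $\eta>0$.

A free dimer $e^{iKX-\kappa|x_1-x_2|}$, with $X=(x_1+x_2)/2$, has energy $E=K^2/2-2\kappa^2$. We fix $K>2\kappa$, so that $E>0$, and put $p=K/2+i\kappa$.

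Let $\psi\neq0$ be a bosonic, locally $H^1$ solution of $H\psi=E\psi$. We call it *dark* if

$$\lim_{R\to\infty}\frac1R\int_{x_1^2+x_2^2<R^2}|\psi-\psi_0|^2=0 \tag{2}$$

for some pure dimer wave $\psi_0=e^{-\kappa|x_1-x_2|}(A_\pm e^{iKX}+B_\pm e^{-iKX})$, where the sign is that of $X$. This is the averaged decay condition of [12]. A monomer wave $F(\varphi)e^{i\sqrt E r}/\sqrt r$ would contribute $\int|F|^2d\varphi$ to the limit. Ejection of one atom with capture of the other would also contribute. Thus (2) says that no unbound atoms are produced.

Define

$$\mathcal L=h_1+h_2-E,\qquad \mathcal B=\partial_2-\partial_1+2\kappa,\qquad y(x)=\psi(x,x).$$

In the half-plane $\Omega=\{x_1<x_2\}$ the Schrödinger equation reads $\mathcal L\psi=0$, with $\mathcal B\psi=0$ on the diagonal. For decaying test functions $F$, Green's formula gives

$$\int_\Omega\psi\,\mathcal LF=\int y(x)\,(\mathcal BF)(x,x)\,dx, \tag{3}$$

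$$\int_{\mathbb R^2}\psi\,\mathcal LF=4\kappa\int y(x)\,F(x,x)\,dx. \tag{4}$$

By (2), the local energy estimate and the trace theorem, $y$ grows at most polynomially in the $L^2$ sense. So do the restrictions of $\psi$ to lines parallel to the axes.

We use three standard facts about the Jost solutions $f_\pm(x,k)=e^{\pm ikx}m_\pm(x,k)$ of $hf=k^2f$, normalized by $m_\pm\to1$ as $x\to\pm\infty$. They follow from Volterra iteration [13], which is unchanged when $V$ is a measure.

**(J1)** The $m_\pm$ are analytic for $\operatorname{Im}k>-\eta$. For $\operatorname{Im}k\ge0$ they satisfy $|m_\pm|\le C(1+|x|)$ uniformly in $k$, and

$$m_+'(x)=-\int_x^\infty e^{2ik(t-x)}m_+(t)V(dt),\qquad m_-'(x)=\int_{-\infty}^x e^{2ik(x-t)}m_-(t)V(dt).$$

**(J2)** In $\operatorname{Im}k\geq0$, the Wronskian $W(k)=f_-'f_+-f_-f_+'=-2ik+O(1)$ has finitely many zeros, all on the imaginary axis. The Green's function is $G(x,t;k^2)=f_-(\min(x,t))\,f_+(\max(x,t))/W(k)$.

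**(J3)** Near a real $k\ne0$, take any solution that depends analytically on $k$. At each end of the line it is a combination of $e^{\pm ikx}$ with analytic coefficients, up to $O(e^{-\eta|x|})$. The same holds for its derivative.

We also use the following fact about holomorphic functions that grow at most like a power of $1/|\operatorname{Im}\lambda|$ near a real interval [14]. If the distributional boundary values from above and below agree, the function continues across the interval. In particular, a zero boundary value forces the function to vanish.

*Preservation of chemical composition forces the Bethe form.* Let $\psi$ be dark. We show in five steps that it is built from the dimer rapidities alone.

For non-real $\lambda$, take $k_1=\sqrt\lambda$ and $k_2=\sqrt{E-\lambda}$ with positive imaginary parts. Put

$$s=k_1+k_2,\qquad u_\pm=f_\pm(\cdot,k_1),\qquad v_\pm=f_\pm(\cdot,k_2).$$

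Subscripts 1 and 2 on $W$ and $G$ refer to $k_1$ and $k_2$. One has

$$(\operatorname{Im}k_1)^2-(\operatorname{Im}k_2)^2=\Big(\frac E2-\operatorname{Re}\lambda\Big)\Big(1-\frac{E}{|\lambda|+|E-\lambda|}\Big). \tag{5}$$

Hence $\operatorname{Im}k_1-\operatorname{Im}k_2$ is positive to the left of the line $\Gamma=\{\operatorname{Re}\lambda=E/2\}$, zero on it, and negative to its right.

**(i) Monomer wavepackets are admissible test functions.** Let $\rho$ be smooth, with compact support in $(0,E)\setminus\{E/2\}$. Let $hu=\lambda u$ and $hv=(E-\lambda)v$, with $u,v$ analytic in $\lambda$ near that support. Set

$$\Phi(x_1,x_2)=\int\rho(\lambda)\,u(x_1,\lambda)\,v(x_2,\lambda)\,d\lambda ,\qquad \mathcal L\Phi=0 .$$

We claim that (3) holds for $F=\Phi$. We also claim that (4) holds for $\Phi$ restricted to a half-plane $x_2>b$ or $x_1<b$ on whose edge $\Phi$ vanishes.

In a narrow cone around the diagonal, the phases $\pm\sqrt\lambda\,x_1\pm\sqrt{E-\lambda}\,x_2$ are non-stationary, because $\lambda\ne E/2$. By (J3), $\Phi$ and $\nabla\Phi$ decay there faster than any power. They do so also along each line parallel to an axis.

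Plancherel's theorem for $h$ bounds $\int(|\Phi|^2+|\partial_2\Phi|^2)\,dx_1$ uniformly in $x_2$, and likewise with the indices exchanged. So $\Phi$ and $\nabla\Phi$ have $L^2$ norms $O(\sqrt R)$ on the disc of radius $R$.

Now multiply $F$ by a smooth cutoff $\zeta$ on the scale $R$. The bulk error is $\int\psi\,(2\nabla\zeta\cdot\nabla\Phi+\Phi\Delta\zeta)$, taken over a shell. The part due to $\psi_0$ tends to zero, since $\psi_0$ is exponentially small outside the cone. By (2), the rest is $R^{-1}\,o(\sqrt R)\,O(\sqrt R)\to0$. The line integrals converge by rapid decay, which proves both claims.

**(ii) An analytic function that vanishes.** Define

$$\tau(x,\lambda)=v_-u_+'-v_-'u_+-is\,u_+v_-,\qquad T(\lambda)=\int y\,\tau\,dx. \tag{6}$$

The subtraction removes the non-decaying term, since

$$\tau=e^{i(k_1-k_2)x}\big[m_-(x,k_2)\,m_+'(x,k_1)-m_-'(x,k_2)\,m_+(x,k_1)\big].$$

By (J1),

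$$|\tau|\le C(1+|x|)e^{-\sigma|x|},\qquad \sigma=\min\{\operatorname{Im}s,\ \eta-|\operatorname{Im}(k_1-k_2)|\}.$$

So $T$ is holomorphic at all non-real $\lambda$ with $|\operatorname{Im}(k_1-k_2)|<\eta$. This set contains both halves of $\Gamma$ and both halves of a small disc centered at $E/2$.

Take $\rho$ supported on the real diameter of that disc, away from $E/2$. By (J3), $\tau=C_\pm(\lambda)e^{is|x|}+O(e^{-\eta|x|/2})$ as $x\to\pm\infty$, and $ds/d\lambda\neq0$. Therefore $\int\rho(\lambda)\,\tau(x,\lambda\pm i\epsilon)\,d\lambda$ decays rapidly in $x$, uniformly in $\epsilon\geq0$. The boundary values of $T$ can thus be taken under the $x$ integral.

Apply step (i) to the packets built from $v_-(x_1)u_+(x_2)$ and from $u_+(x_1)v_-(x_2)$, at $\lambda+i0$ or at $\lambda-i0$. Equation (3) gives, for both signs,

$$\int dx\,y\int d\lambda\,\rho\,\big[\pm(v_-u_+'-v_-'u_+)+2\kappa\,u_+v_-\big]=0 .$$

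The two terms therefore vanish separately, for every $\rho$. Replacing $\rho$ by $s\rho$ in the second shows that $T$ has zero boundary values. Hence **$T\equiv0$ near both halves of $\Gamma$.**

**(iii) Continuation across $\Gamma$.** Let $\theta_+$ be smooth, equal to 0 for $X\le-1$ and to 1 for $X\ge1$. Put $\theta_-=1-\theta_+$ and

$$I_\pm(\lambda)=\int\theta_\pm\,y\,u_+v_-\,dx,\qquad T_\pm(\lambda)=\int\theta_\pm\,y\,\tau\,dx .$$

The integral $I_+$ converges to the left of $\Gamma$, and $I_-$ converges to its right. On the corresponding side, $F=\theta_\pm(X)\,v_-(x_1)u_+(x_2)$ decays exponentially in $\Omega$. Near $\Gamma$, Eq. (3) then gives

$$(is+2\kappa)I_\pm+T_\pm=\pm Z,\qquad Z=\int_\Omega\psi\,[\mathcal L,\theta_+]\,v_-(x_1)u_+(x_2). \tag{7}$$

The commutator is supported in $|X|\le1$, so $Z$ is holomorphic for all non-real $\lambda$. By step (ii), $T_-=-T_+$. It follows that **$-I_-$ is the meromorphic continuation of $I_+$ across $\Gamma$.**

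Poles can occur only where $is+2\kappa=0$. On $\Gamma$ one has $s=2i\operatorname{Im}k_1$, so these points are $\lambda=p^2$ and $\lambda=\bar p^{\,2}$. The poles are at most simple.

**(iv) A rational spectral function.** Let

$$S(x,t)=\frac{f_+(x)f_-(t)-f_-(x)f_+(t)}{W}.$$

This is the solution in $t$ with $S=0$ and $\partial_tS=1$ at $t=x$, so it is entire in the energy. Write $S_1,S_2$ for the energies $\lambda$ and $E-\lambda$. Fix $x_1<x_2$ and define $\mu(\lambda)$, to the left and to the right of $\Gamma$ respectively, by

$$\mu=\int G_1(x_1,t)\big[\psi(t,x_2)+4\kappa\,\mathbf 1_{t>x_2}\,S_2(x_2,t)\,y(t)\big]dt, \tag{8}$$

$$\mu=-\int G_2(x_2,t)\big[\psi(x_1,t)+4\kappa\,\mathbf 1_{t<x_1}\,S_1(t,x_1)\,y(t)\big]dt. \tag{9}$$

Both integrals converge by (5).

*Across $\Gamma$.* Equation (4) with $F=G_1(x_1,\cdot)\,G_2(x_2,\cdot)$ reads

$$\int G_1(x_1,t)\psi(t,x_2)\,dt+\int G_2(x_2,t)\psi(x_1,t)\,dt=4\kappa\int G_1(x_1,t)G_2(x_2,t)\,y(t)\,dt.$$

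From the definitions,

$$G_2(x_2,t)+S_2(x_2,t)=\frac{v_+(x_2)v_-(t)}{W_2}\quad(t>x_2),$$

$$G_1(x_1,t)+S_1(t,x_1)=\frac{u_-(x_1)u_+(t)}{W_1}\quad(t<x_1).$$

With $c=4\kappa\,u_-(x_1)v_+(x_2)/(W_1W_2)$, these identities turn (8) and (9) into

$$\mu=\mu_0+c\,I_+\quad\text{and}\quad\mu=\mu_0-c\,I_- , \tag{10}$$

where

$$\mu_0=\int G_1(x_1,t)\psi(t,x_2)\,dt-4\kappa\int_{x_2}^\infty G_1(x_1,t)G_2(x_2,t)\,y\,dt+c\int(\mathbf 1_{t>x_2}-\theta_+)\,y\,u_+v_-\,dt.$$

The function $\mu_0$ is holomorphic for all non-real $\lambda$. By step (iii), $\mu$ continues across $\Gamma$ with at most simple poles at $p^2$ and $\bar p^{\,2}$. Its residues there are multiples of $u_-(x_1)v_+(x_2)$.

*Across the real axis.* Formula (8) is holomorphic near $\lambda<0$, except at the finitely many eigenvalues $e_n$ of $h$. On $(0,E/2)$, smear (8) with $\rho$. Its boundary values may again be taken under the integral, because the phases $k_1t$ and $(k_1\pm k_2)t$ are non-stationary. The jump is

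$$\int\psi(t,x_2)\,\partial_2\Phi(t,x_2)\,dt+4\kappa\int_{x_2}^\infty y(t)\,\Phi(t,t)\,dt, \tag{11}$$

where

$$\Phi(t_1,t_2)=\int\rho\,\big[G(x_1,t_1;\lambda+i0)-G(x_1,t_1;\lambda-i0)\big]S_2(x_2,t_2)\,d\lambda.$$

This packet vanishes on $t_2=x_2$. For $F=\Phi\,\mathbf 1_{t_2>x_2}$ one has $\mathcal LF=-\delta(t_2-x_2)\,\partial_2\Phi$. By step (i) and Eq. (4), the jump (11) is zero. The same argument applied to (9) covers $\lambda>E/2$.

Thus $\mu$ is holomorphic outside the finite set $\{p^2,\bar p^{\,2},0,E/2,E,e_n,E-e_n\}$.

*Growth.* Let $d(\lambda)=\min\{1,\operatorname{dist}(\lambda,\mathbb R\cup\Gamma)\}$. By (J1), (J2) and (5), the factors $1/|W_j|$ and the inverse decay rates of the integrands in (8) and (9) are bounded by powers of $(1+|\lambda|)/d$. Hence

$$|\mu|\le C\,[(1+|\lambda|)/d]^M,$$

with $M$ independent of $x_1,x_2$.

The function $\log|\mu|$ is subharmonic, and the mean of $\log(1/d)$ over any disc of radius $r\le1$ is $O(1+\log(1/r))$. Averaging over discs that avoid the exceptional set shows that each exceptional point, and infinity, is at worst a pole. So **$\mu$ is rational in $\lambda$**, with pole orders bounded independently of $x_1,x_2$.

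**(v) Reading off the wavefunction.** Equation (8) gives $(h_1-\lambda)\mu=\psi$ in $\Omega$. Insert the partial fraction expansion of $\mu$. Its polynomial part must vanish, since the leading term would be unmatched. Comparing the remaining terms shows that $\psi$ is minus the sum of the residues of $\mu$. It also shows that the residue at $\lambda_j$ is annihilated by a power of $h_1-\lambda_j$. Therefore

$$\psi=A\,\phi(x_1)\chi(x_2)+A'\,\overline{\phi(x_1)\chi(x_2)}+\psi_r, \tag{12}$$

where

$$\phi=f_-(\cdot,p),\qquad\chi=f_+(\cdot,-\bar p),$$

and $\psi_r$ collects the real poles.

Expand $\psi_r$ in a finite basis of generalized eigenfunctions of $h_1$, chosen so that $h_1$ is triangular. Since $\mathcal L\psi_r=0$, the coefficients belonging to $\lambda_j$ are generalized eigenfunctions of $h_2$ at energy $E-\lambda_j$.

On the half-strip $-1<x_1<0<x_2$, both $\psi_0$ and the first two terms of (12) are square-integrable. By (2), every coefficient then has zero mean square as $x_2\to+\infty$. A nonzero solution at nonnegative energy cannot have this property, since it is asymptotic to a nonzero combination of $e^{\pm ikx}$, or of $1$ and $x$. Going through the triangular system removes all terms with $\lambda_j\le E$. The half-strip $x_1<0<x_2<1$ likewise removes all terms with $\lambda_j\ge0$. As $E>0$, we get $\psi_r=0$.

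For the converse, note that

$$\phi(x_1)\chi(x_2)=e^{-iKX-\kappa(x_2-x_1)}\,m_-(x_1,p)\,m_+(x_2,-\bar p). \tag{13}$$

By (J1), both factors $m_\pm$ converge exponentially at both ends of the line. So (13) differs from a pure dimer wave by a square-integrable function. We have proved:

**Theorem 1.** *The dark waves are exactly the nonzero linear combinations of $\phi(x_1)\chi(x_2)$ and its complex conjugate in $\Omega$ that satisfy $\mathcal B\psi=0$ on the diagonal.*

*Barriers that admit a dark wave.* The real and imaginary parts of a dark wave are dark or zero. We may therefore take $\psi=\operatorname{Re}[A\phi(x_1)\chi(x_2)]$ with $A\neq0$. Define

$$z=A\phi\chi,\qquad r_-=\phi'/\phi+ip,\qquad r_+=\chi'/\chi+i\bar p .$$

The function $z$ never vanishes. A zero of $\phi$ or $\chi$ would give a non-real eigenvalue of a self-adjoint problem on a half-line.

The one-body equations become

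$$r_-'=V-r_-^2+2ip\,r_-,\qquad r_+'=V-r_+^2+2i\bar p\,r_+ .$$

For $P_\pm=zr_\pm$ they give, as identities between measures,

$$z'=-iKz+P_++P_-,\qquad P_\pm'=zV+\frac{P_+P_-}{z}\pm2\kappa P_\pm . \tag{14}$$

The contact condition $\mathcal B\psi=0$ reads $\operatorname{Re}(P_+-P_-)=0$. Since $(P_+-P_-)'=2\kappa(P_++P_-)$, both $P_\pm$ are purely imaginary. Write $P_-=i\alpha/K$ and $P_+=i\beta/K$, with $\alpha,\beta$ real.

The first equation in (14) now gives $z=y+iy'/K$ and $y''+K^2y=\alpha+\beta$. In particular $N\equiv y'^2+K^2y^2>0$, so the zeros of $y$ are simple and isolated. Put $U=\alpha\beta/N$. The real and imaginary parts of the second equation in (14) are

$$y\,(V-U)=0,\qquad \alpha'+2\kappa\alpha=\beta'-2\kappa\beta=y'\,(V+U). \tag{15}$$

So $V$ equals $U$, apart from δ functions at zeros of $y$.

Away from these δ functions, $(\alpha\beta)'=2Uy'(\alpha+\beta)$ and $N'=2y'(\alpha+\beta)$. Hence $U'=0$. Also, $r_\pm\to0$ as $x\to\pm\infty$.

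These steps can be reversed. Suppose $y,\alpha,\beta$ satisfy the equations just found, and set $z=y+iy'/K$, $r_-=i\alpha/(Kz)$ and $r_+=i\beta/(Kz)$. Then (14) holds, and so do the Riccati equations. The functions $\exp\int(r_--ip)$ and $\exp\int(r_+-i\bar p)$ solve the one-body equations, and their product is proportional to $z$. If $r_\pm\to0$ at $\pm\infty$, they decay at $-\infty$ and $+\infty$ respectively, so they are multiples of $\phi$ and $\chi$. The contact condition holds because $P_\pm$ are imaginary. We arrive at the main result.

**Theorem 2.** *A barrier has a dark wave at momentum $K>2\kappa$ if and only if the following two conditions hold.*

*First,*

$$V=U(x)+\sum_j\gamma_j\,\delta(x-x_j),$$

*where the points $x_j$ do not accumulate, $\gamma_j\ne0$, and $U$ is constant on each interval of their complement.*

*Second, there are real functions $y\in C^1$, $\alpha$, $\beta$, with $N=y'^2+K^2y^2>0$, such that*

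$$y''+K^2y=\alpha+\beta,\qquad\alpha'=-2\kappa\alpha+2Uy',\qquad\beta'=2\kappa\beta+2Uy'\qquad(x\neq x_j), \tag{16}$$

$$y(x_j)=0,\qquad \alpha\text{ and }\beta\text{ both jump by }\gamma_j\,y'(x_j)\text{ at }x_j, \tag{17}$$

$$\alpha\beta=UN, \tag{18}$$

$$\alpha/\sqrt N\to0\ \ (x\to-\infty),\qquad\beta/\sqrt N\to0\ \ (x\to+\infty). \tag{19}$$

*The dark wave is then $\operatorname{Re}[A\phi(x_1)\chi(x_2)]$ in $\Omega$, where $A\phi\chi=y+iy'/K$.*

For finitely many δ functions, the theorem is a construction rule:

1. Start on the far left with $U=\alpha=0$ and $y=\sin K(x-x_0)+b\,e^{2\kappa x}$.
2. Integrate (16) to the right. These equations conserve $\alpha\beta-UN$.
3. At any chosen zero of $y$, insert a δ function of any strength $\gamma_j$. The next plateau has height $U=(\alpha/y'+\gamma_j)(\beta/y'+\gamma_j)$, with $\alpha,\beta$ taken just to the left of that zero.
4. At the last chosen zero, take $\gamma_j=-\beta/y'$.

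Every run in which $y$ has no double zero gives a dark barrier. Every dark barrier with finitely many δ functions arises in this way.

*Single incident dimeric wave and its dissociation.* A dark wave is unique up to a factor. Otherwise both $A$ and $iA$ would satisfy the contact condition, giving $P_+=P_-$. Equation (14) would then give $P_\pm=0$ and $V=0$.

Let $w=W(p)/(-2ip)\ne0$. By (13), $z$ approaches $Aw\,e^{-iKx}$ as $x\to+\infty$, and $A\bar w\,e^{-iKx}$ as $x\to-\infty$. The incoming amplitudes from the right and from the left are therefore $Aw/2$ and $\bar Aw/2$. They have equal moduli.

**Corollary 1.** *A dark wave consists of two counterpropagating beams of equal intensity. A dimeric wave incident from one side is never dark, for any barrier and any energy above threshold.*

If $V$ contains no δ function, Theorem 2 makes it constant, hence zero.

Next, suppose that $V$ consists of finitely many δ functions only. Then $\alpha\beta=0$ everywhere. Each δ function shifts $\alpha$ and $\beta$ by the same nonzero amount, so it must exchange the cases $\alpha=0\neq\beta$ and $\beta=0\neq\alpha$. Condition (19) requires an odd number of exchanges.

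**Corollary 2.** *No incident wave is dark, at any energy above threshold, for a barrier without δ components, such as a Gaussian, $\mathrm{sech}^2$ or rectangular barrier. The same holds for an array of an even number of δ barriers, whatever their positions and nonzero strengths.*

*Two counterpropagating dimeric waves.* We now give explicit dark barriers. The building block is

$$Y(t)=\frac{\sin Kt}{K}+\gamma\,\frac{e^{-2\kappa t}-\cos Kt+(2\kappa/K)\sin Kt}{K^2+4\kappa^2}. \tag{20}$$

It solves $Y''+K^2Y=\gamma e^{-2\kappa t}$ with $Y(0)=0$ and $Y'(0)=1$. Its zeros on $t\geq0$ are simple. Indeed, for $\gamma\ne0$ a double zero at $t_0>0$ would give $Y(0)=(\gamma/K)\int_0^{t_0}e^{-2\kappa t}\sin Kt\,dt\neq0$.

**One δ function.** For $V=\gamma\delta(x)$, the function $y=\operatorname{sign}(x)\,Y(|x|)$ satisfies (16)–(19) at every $K$. Its phase shift obeys

$$\tan\delta=-\frac{\gamma K}{K^2+4\kappa^2+2\kappa\gamma}.$$

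This is the odd wave of [3], with the phase shift found there.

**Any odd number of δ functions.** Let $\ell>0$ be a zero of $Y$. Place strength $\gamma$ at $0,2\ell,\dots,2n\ell$. Place strength $\tilde\gamma=-\gamma e^{-2\kappa\ell}/Y'(\ell)$ at the $n$ midpoints. For $x$ whose nearest $\gamma$ barrier is at $2j\ell$, put $t=x-2j\ell$ and take

$$y=\operatorname{sign}(t)\,Y(|t|),\qquad \alpha=\gamma e^{-2\kappa t}\,\mathbf 1_{t>0},\qquad\beta=-\gamma e^{2\kappa t}\,\mathbf 1_{t<0}.$$

At a midpoint, $y=0$ and $y'=Y'(\ell)$ on both sides. Both $\alpha$ and $\beta$ jump there by $-\gamma e^{-2\kappa\ell}=\tilde\gamma y'$. So (16)–(19) hold.

Conversely, one may prescribe $K$ and $\ell$ and solve for the strengths:

$$\gamma=\frac{-(K^2+4\kappa^2)\sin K\ell}{K(e^{-2\kappa\ell}-\cos K\ell)+2\kappa\sin K\ell},\qquad \tilde\gamma=\frac{-(K^2+4\kappa^2)\sin K\ell}{K(e^{2\kappa\ell}-\cos K\ell)-2\kappa\sin K\ell}. \tag{21}$$

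This requires the numerators and denominators to be nonzero. Both strengths are repulsive for $K\ell$ slightly above $\pi$. The function $Y$ has infinitely many zeros, and different ones may be used in different cells. This gives dark barriers with no reflection symmetry.

**A plateau with δ walls.** For a constant $U>0$, define $K_U,\kappa_U>0$ by

$$K_U\kappa_U=K\kappa,\qquad K_U^2-4\kappa_U^2=K^2-4\kappa^2-4U.$$

Put $b_1=K^2-K_U^2>0$ and $b_2=K^2+4\kappa_U^2$, so that $b_1b_2=4UK^2$. Take

$$y=\sqrt{b_2}\,\cos K_Ux+\sqrt{b_1}\,\cosh2\kappa_Ux,$$

$$\alpha+\beta=y''+K^2y,\qquad\beta-\alpha=2\kappa\int_0^x(\alpha+\beta)\,dt.$$

Substitution verifies (16). It also verifies (18) at $x=0$, and hence everywhere.

For small $U$ one has $y(\pi/K_U)<0$. The function $y$ is positive up to $\pi/(2K_U)$ and convex from there to $\pi/K_U$. So its first positive zero $\ell$ is simple, with $y'(\ell)<0$. The functions $\alpha,\beta$ are positive at $x=0$, and by (18) they stay positive on $[-\ell,\ell]$.

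Set $\gamma=-\beta(\ell)/y'(\ell)>0$. A δ function of this strength cancels $\beta$ at $x=\ell$. Beyond it, $y$ is a multiple of a shifted function of the form (20). By symmetry, the same strength makes $\alpha$ vanish for $x<-\ell$. Thus the purely repulsive barrier

$$V=U\,\mathbf 1_{|x|<\ell}+\gamma\,[\delta(x-\ell)+\delta(x+\ell)]$$

has a dark wave, and that wave is spatially *even*.

**Dependence on energy.** These wider barriers are tuned to a chosen momentum, and this cannot be avoided. Suppose $V$ is dark at some momentum and is not a single δ function. By Theorem 2 it has two consecutive δ functions, at $x_1$ and $x_2$.

At any dark momentum, normalize $y'(x_1)=1$. Let $U_\pm$ be the plateau heights on the two sides of $x_1$. Just to the right of $x_1$, Eqs. (17) and (18) give

$$\alpha\beta=U_+,\qquad(\alpha-\gamma_1)(\beta-\gamma_1)=U_-.$$

These equations have at most two solutions $(\alpha,\beta)$, both independent of $K$. For each of them, the linear system (16) makes $y(x_2)$ an entire function of $K$.

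For real $K$, Gronwall's inequality for $N+\alpha^2+\beta^2$ bounds $\alpha,\beta$ and their derivatives on $(x_1,x_2)$ uniformly in $K$. An integration by parts in Duhamel's formula then gives

$$Ky(x_2)=\sin K(x_2-x_1)+O(1/K).$$

So $y(x_2)$ is not identically zero in $K$, and (17) can hold only at isolated momenta.

**Corollary 3.** *Unless $V$ is a single δ function, its dark momenta have no finite accumulation point. The barrier of [3] is the only one that is dark on an interval of energies.*

*Potential experimental realizations.* The model applies to attractive bosons in a waveguide. It also applies to singlet pairs of spin-½ fermions [15] in a spin-independent potential. Three narrow light sheets with the strengths (21) would approximate the simplest new dark barrier. By Corollary 2, sheets with smooth profiles are never exactly dark, so the cancellation is exact only in the narrow-sheet limit. Our proof does not estimate the residual monomer yield.

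*Potential applications.* Reference [3] proposed reading an interferometer through its monomer output. Corollary 3 shows that only a single δ splitter gives an exact zero of this signal over a whole range of velocities. With the arrays (21), the zero occurs at isolated velocities, one of which can be chosen at will. The dark fringe can then mark the velocity as well as the phase.

*Summary.* For two bosons with contact attraction, we have classified the exponentially decaying barriers on which some dimeric wave scatters without dissociation above threshold. One such wave at one energy must have Bethe form, and the barrier must be a staircase with δ functions obeying (16)–(19). The class includes odd arrays of δ functions, asymmetric barriers and barriers with even dark waves. It excludes every barrier without a δ component. Barriers with slower than exponential decay, and clusters of more than two atoms, are not covered by this argument.
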